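\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Sch}{\mathfrak{S}}

\title{The Lorentzian Property for Non-Symmetric Macdonald Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bechtloff Weising and Black proved that non-symmetric Macdonald polynomials have M-convex supports, and left open whether these polynomials are denormalized Lorentzian for some values of the parameters. We prove that $E_\mu(x;q,t)$ is denormalized Lorentzian for all $\mu$ exactly when $t=1$, or $t=0$ and $q\geq 0$. More generally, affine Demazure characters and atoms of type $\GL$ are denormalized Lorentzian at every level and for every real $q>0$. We also answer their log-concavity question at $q=t=1/2$ in the negative. The main tool is a Hodge index theorem for weighted traces on flag varieties.
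\end{abstract}

\maketitle

\section{Introduction}

Many polynomials in algebraic combinatorics have a \textbf{saturated Newton polytope}: every lattice point in the convex hull of the support belongs to the support. Monical, Tokcan, and Yong \cite{MTY} conjectured this for a number of families, among them the non-symmetric Macdonald polynomials $E_\mu(x;q,t)$. Bechtloff Weising and Black \cite{BWB} settled that case by showing that the support of $E_\mu$ is M-convex for generic $q$ and $t$.

M-convexity is the part of the Lorentzian property of Br\"and\'en and Huh \cite{BH} that concerns the support. The remaining part is a system of inequalities among the coefficients. A polynomial $f=\sum c_\alpha x^\alpha$ is \textbf{denormalized Lorentzian} if its normalization $\mathrm{N}(f)=\sum c_\alpha x^\alpha/\alpha!$ is Lorentzian. Huh, Matherne, M\'esz\'aros, and St.~Dizier \cite{HMMS} proved this for Schur polynomials and conjectured it for the key polynomials $E_\mu(x;0,0)$, whose supports had been determined in \cite{FMS}; see \cite{BJK} for other finite types. Nguyen-Dang and Wang \cite{NW} recently proved that conjecture, along with its analogues for Schubert and Grothendieck polynomials.

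For other parameters, it was observed in \cite{BWB} that $E_{(0,1,3)}$ is not denormalized Lorentzian at $q=t=1/2$, and it was left open whether other values of $q$ and $t$ behave better. We determine all of the values that do.

\begin{theorem}\label{thm:main}
Let $q$ and $t$ be real numbers with $q^at^b\neq 1$ for all integers $a,b\geq1$. The polynomials $E_\mu(x;q,t)$ are denormalized Lorentzian for all $n$ and all $\mu\in\Z^n_{\geq0}$ if and only if
\[
t=1,\qquad\text{or}\qquad t=0\ \text{ and }\ q\geq 0 .
\]
If $t\notin\{0,1\}$, then $E_{(1,0,2,1)}(x;q,t)$ is neither Lorentzian nor denormalized Lorentzian.
\end{theorem}

For generic $q$ and $t$, the polynomials $E_\mu(x;q,t)$ and $E_\mu(x;q,0)$ have the same support \cite[Section 1]{BWB}. Thus Theorem \ref{thm:main} contains the main theorem of \cite{BWB}, which our proof does not use. Its point $q=t=0$ is the theorem of \cite{NW} on key polynomials.

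At $t=1$ each $E_\mu$ is a monomial, so the substance of the positive direction is the line $t=0$. There $E_\mu$ is an affine Demazure character of level one \cite{Sanderson}. We treat all levels at once.

\begin{theorem}\label{thm:demazure}
Let $n\geq2$ and let $q>0$ be real. Every affine Demazure character and every affine Demazure atom of type $\GL_n$, of any level, is denormalized Lorentzian after the specialization $e^\delta=q$.
\end{theorem}

\begin{cor}\label{cor:logconcave}
Let $\sum c_\alpha x^\alpha$ be a character or an atom as in Theorem \ref{thm:demazure}, or let it be $E_\mu(x;q,0)$ with $q\geq0$. Then its support in $\Z^n$ is M-convex, its Newton polytope is saturated, and
\[
c_\alpha^2\ \geq\ c_{\alpha+e_i-e_j}\,c_{\alpha-e_i+e_j}\qquad\text{for all $\alpha$, $i$, and $j$.}
\]
\end{cor}

It is also asked in \cite{BWB} whether the coefficients of $\mathrm N(E_\mu)$ are log-concave along root directions at $q=t=1/2$. They are not, by Proposition \ref{prop:half}. We do not decide whether $E_\mu$ itself, without normalization, is always Lorentzian when $t=0$ and $q\geq1$. Apart from $t=1$, that is the only range where it could be.

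The usual way to prove that a polynomial is Lorentzian is to exhibit its coefficients as intersection numbers. For key polynomials this is done in \cite{NW} with Bott--Samelson towers and top Chern classes of globally generated bundles (see also \cite[Appendix A]{CR}), and we use the same ingredients. The new difficulty is the affine rotation $x_n\mapsto q^{-1}x_1$, which multiplies a Chern root by an arbitrary positive real number. We cut the affine word open and recover the character as a trace, weighted by $q^{-1}$ to the degree, of an operator of finite type. The weighted trace is a sum of intersection numbers on different varieties, and sums of Lorentzian polynomials are rarely Lorentzian. We show that this sum still satisfies the Hodge index theorem, because the weight factors out of a local computation on Bruhat intervals of length two.

Section \ref{sec:prelim} fixes notation. In Section \ref{sec:traces}, we write affine Demazure characters and atoms as weighted traces. In Section \ref{sec:hodge}, we prove the Hodge index theorem for such traces. Section \ref{sec:proofs} contains the proofs of the main theorems and the counterexamples.

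\section{Non-symmetric Macdonald polynomials and Lorentzian polynomials}\label{sec:prelim}

\subsection{Non-symmetric Macdonald polynomials}

We use the conventions of \cite{HHL}, as does \cite{BWB}. For $1\leq i<n$, let $s_i$ exchange $x_i$ and $x_{i+1}$, and set
\[
\partial_i=\frac{1-s_i}{x_i-x_{i+1}},\qquad T_i=ts_i+(1-t)x_{i+1}\partial_i,\qquad \psi f=f(x_2,\dots,x_n,q^{-1}x_1).
\]

\begin{prop}[Knop--Sahi recurrence, {\cite{HHL}}]\label{prop:KS}
The polynomials $E_\mu$ are determined by $E_{(0,\dots,0)}=1$ and
\begin{align*}
E_{(\mu_n+1,\mu_1,\dots,\mu_{n-1})}&=q^{\mu_n}x_1\,\psi E_\mu,\\
E_{s_i\mu}&=\Big(T_i+\frac{1-t}{1-q^{\mu_i-\mu_{i+1}}t^{m}}\Big)E_\mu\qquad\text{if }\mu_i>\mu_{i+1},
\end{align*}
where $m=\#\{j<i:\mu_{i+1}<\mu_j\leq\mu_i\}+\#\{j>i:\mu_{i+1}\leq\mu_j<\mu_i\}\geq1$.
\end{prop}

By \cite[Theorem 3.5.1]{HHL}, each coefficient of $E_\mu$ is a polynomial in $q$ and $t$ divided by a product of factors $1-q^at^b$ with $a,b\geq1$. So the specializations in Theorem \ref{thm:main} are defined, and $E_\mu(x;q,0)$ is a polynomial in $q$. The recurrence gives $E_\mu(x;q,1)=x^\mu$ and $E_{\mu+(1,\dots,1)}=x_1\cdots x_nE_\mu$.

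\subsection{Lorentzian polynomials}

A set $J\subset\Z^n$ is \textbf{M-convex} if, whenever $\alpha,\beta\in J$ and $\alpha_i>\beta_i$, there is a $j$ with $\alpha_j<\beta_j$ and $\alpha-e_i+e_j\in J$. A finite M-convex set consists of all the lattice points of its convex hull.

\begin{definition}[\cite{BH}]
A homogeneous polynomial of degree $d$ is \textbf{Lorentzian} if its coefficients are non-negative, its support is M-convex, and the Hessian of each of its partial derivatives of order $d-2$ has at most one positive eigenvalue. We allow the zero polynomial.
\end{definition}

Lorentzian polynomials are closed under limits, partial derivatives, and non-negative linear substitutions \cite[Theorems 2.10 and 2.25, Corollary 2.11]{BH}.

For a homogeneous Laurent polynomial $f=\sum c_\alpha x^\alpha$ and $\gamma\in\Z^n$, put
\[
H_\gamma(f)=(c_{\gamma+e_i+e_j})_{1\leq i,j\leq n}.
\]
We call $f$ denormalized Lorentzian if its coefficients are non-negative, its support is M-convex, and every $H_\gamma(f)$ has at most one positive eigenvalue. For a polynomial, this agrees with the definition in the introduction. Indeed, the nonzero matrices $H_\gamma(f)$ with $\gamma\geq0$ are the nonzero Hessians attached to $\mathrm N(f)$. If some $\gamma_i<0$, then the form $H_\gamma(f)$ vanishes on a coordinate hyperplane and imposes no condition. The property is unchanged by permuting the variables, or by multiplying $f$ by a positive scalar or a Laurent monomial.

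\subsection{Affine Demazure characters}

Fix $n\geq2$ and $q>0$. Define $x_j$ for all $j\in\Z$ by $x_{j+n}=q^{-1}x_j$, so that $\psi x_j=x_{j+1}$. Let
\[
R=\R[x_1^{\pm1},\dots,x_n^{\pm1},\Omega^{\pm1}],
\]
and extend the automorphisms $\psi,s_1,\dots,s_{n-1}$ to $R$ by $\psi\Omega=x_1\Omega$ and $s_i\Omega=\Omega$. For $i,j\in\Z$, put $\Omega_j=\psi^j\Omega$ and $s_i=\psi^{i-1}s_1\psi^{1-i}$. Then $s_{i+n}=s_i$, and
\begin{equation}\label{eq:Omega}
\Omega_j=x_j\Omega_{j-1},\qquad \Omega_{j+n}=q^{-j}x_1\cdots x_n\Omega_j,\qquad
s_i\Omega_j=\begin{cases}\Omega_{j-1}\Omega_{j+1}/\Omega_j&\text{if } j\equiv i\pmod n,\\ \Omega_j&\text{otherwise.}\end{cases}
\end{equation}
The ring $R$ is the group algebra of the affine weight lattice of $\GL_n$ with $e^\delta$ set equal to $q$. Here $e^{\alpha_i}=x_i/x_{i+1}$, and $\Omega_0,\dots,\Omega_{n-1}$ correspond to the fundamental weights.

Define $\partial_i$ for all $i\in\Z$ by the same formula as before, and put
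\[
\pi_i=\partial_ix_i,\qquad \theta_i=\pi_i-1=x_{i+1}\partial_i .
\]
These two operators depend only on $i$ modulo $n$, and $\pi_i^2=\pi_i$. Both families satisfy the braid relations, so reduced words define $\pi_w$ and $\theta_w$ for every $w$ in the affine symmetric group.

\begin{definition}
Let $e^\Lambda$ be a positive multiple of $(x_1\cdots x_n)^m\Omega_0^{k_0}\cdots\Omega_{n-1}^{k_{n-1}}$, with $m\in\Z$ and all $k_i\geq0$. Let $k=\sum k_i$. The homogeneous Laurent polynomials $\Omega^{-k}\pi_we^\Lambda$ and $\Omega^{-k}\theta_we^\Lambda$ are called an \textbf{affine Demazure character} and an \textbf{affine Demazure atom} of level $k$.
\end{definition}

By the Demazure character formula \cite[Chapter 8]{Kumar}, $\pi_we^\Lambda$ is the character of the corresponding Demazure module.

\begin{lem}[\cite{Sanderson}]\label{lem:levelone}
For $q>0$, the polynomial $E_\mu(x;q,0)$ is an affine Demazure character of level one.
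\end{lem}

\begin{proof}
At $t=0$, the operator in the second recurrence of Proposition \ref{prop:KS} is $\pi_i$. Also $(x_1\psi f)\Omega=\psi(f\Omega)$. Hence, up to a positive scalar, $E_\mu(x;q,0)\Omega$ is a word in $\psi$ and the $\pi_i$ applied to $\Omega$. Moving each $\psi$ to the right by $\psi\pi_i=\pi_{i+1}\psi$ gives $\pi_w\Omega_{|\mu|}$ for some $w$.
\end{proof}

\section{From Demazure Characters to Traces}\label{sec:traces}

\subsection{Good reduced words}

Call a word with letters in $\Z/n\Z$ \textbf{good} if there is a letter $i-1$ between any two occurrences of a letter $i$. We find good words by applying braid moves in one direction, as in the theory of higher Bruhat orders; see \cite{BCL} for the directed braid graph of an affine permutation.

\begin{lem}\label{lem:good}
Every affine permutation has a good reduced word.
\end{lem}

\begin{proof}
For $n=2$ every reduced word is good, so let $n\geq3$. Regard affine permutations as bijections $w$ of $\Z$ with $w(j+n)=w(j)+n$. To a word $i_1\cdots i_m$ attach the integer
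\[
\sum_{k=1}^m\big(i_k-w_{k-1}(i_k)\big),\qquad w_k=s_{i_1}\cdots s_{i_k},
\]
which does not depend on the representatives of the letters. A commutation move preserves it. Suppose that a prefix sends $i$ and $i+1$ to $a$ and $b$. After this prefix, the factor $i,i+1,i$ contributes $3i+1-2a-b$, while $i+1,i,i+1$ contributes $3i+2-2a-b$.

Choose a reduced word that maximizes the statistic, and suppose that it is not good. Take a shortest factor of the form $i\,U\,i$ in which $U$ contains neither $i$ nor $i-1$. If $U$ contained $i+1$ twice, there would be a shorter such factor. If it contained no $i+1$, the word would not be reduced. So $i+1$ occurs exactly once in $U$. Commutations now produce a factor $i,i+1,i$, and a braid move increases the statistic, a contradiction.
\end{proof}

A \textbf{positive word} is a word $A$ in the letters $\partial_1,\dots,\partial_{n-1}$, $\Omega$, and $\psi$. It acts on $R$, with $\Omega$ acting by multiplication. If $\Omega$ occurs $k$ times in $A$, we write
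\[
A\cdot1=\Omega^kf_A .
\]
Then $f_A$ is a homogeneous polynomial in $x_1,\dots,x_n$.

\begin{prop}\label{prop:positive}
Every affine Demazure character or atom has the form $c\,x^\beta f_A(x_n^{-1},\dots,x_1^{-1})$ for some positive word $A$, some $\beta\in\Z^n$, and some $c>0$.
\end{prop}

\begin{proof}
Consider elements $\Omega^kf$ with $f$ homogeneous. Write $F\doteq G$ if $F$ is a positive scalar times a power of $x_1\cdots x_n$ times $G$. All of our operators respect this relation, and
\[
\partial_{i+n}F\doteq\partial_iF,\qquad \Omega_{j+n}F\doteq\Omega_jF,\qquad \psi^nF\doteq F.
\]
So we may read indices modulo $n$. By \eqref{eq:Omega}, $\Omega_j$ commutes with $\partial_i$ unless $j\equiv i$, and
\[
\pi_i=\Omega_{i-1}^{-1}\,\partial_i\,\Omega_i,\qquad \theta_i=\Omega_i^{-1}\,\partial_i\,\Omega_{i+1}.
\]

Expand $\pi_w$ along a good reduced word. Slide the factor $\Omega_{i-1}^{-1}$ of a letter $i$ to the left. Either it reaches the left end, or it meets the nearest preceding letter $i-1$ and cancels the factor $\Omega_{i-1}$ of that letter. Because the word is good, two occurrences of $i$ never use the same $i-1$.

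Now expand $\theta_w$ along the same word. The factor $\Omega_i^{-1}$ of the first occurrence of $i$ slides to the left end. For each later occurrence, there is a letter $i-1$ between it and the previous $i$, and the factor $\Omega_i$ of that letter cancels $\Omega_i^{-1}$.

In both cases, up to $\doteq$, we are left with a Laurent monomial times a product of operators $\partial_i$ and $\Omega_j$ applied to $1$. Substitute $\partial_i=\psi^{i-1}\partial_1\psi^{1-i}$ and $\Omega_j=\psi^j\Omega\psi^{-j}$, and replace each $\psi^{-1}$ by $\psi^{n-1}$. This shows that every character or atom has the form $c\,x^\beta f_A(x)$.

Finally, let $\iota$ be the involution of $R$ with $\iota(x_j)=x_{1-j}^{-1}$ and $\iota(\Omega)=\Omega$. It sends $\Omega_j$ to $\Omega_{-j}$, so $\iota s_i\iota=s_{-i}$ by \eqref{eq:Omega}. It also sends $e^{\alpha_i}$ to $e^{\alpha_{-i}}$. Therefore $\iota\pi_i\iota=\pi_{-i}$, and $\iota$ preserves the set of characters and the set of atoms. Since $\iota(x_j)=q^{-1}x_{n+1-j}^{-1}$, the proposition follows.
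\end{proof}

\subsection{The trace formula}

Let $A$ be a positive word in which $\psi$ occurs $r$ times. We define an operator $\widetilde A$ on $\R[z_1,\dots,z_{n+r}]$, where the variables are independent and $\partial_i$ now refers to $z_i$ and $z_{i+1}$. For each letter of $A$, let $j$ be the number of letters $\psi$ to its left. Replace $\partial_i$ by $\partial_{i+j}$, replace $\Omega$ by multiplication by $\omega_j=z_1\cdots z_j$, and delete $\psi$. The operator $\widetilde A$ does not involve $q$.

For $g\in\R[y_1,\dots,y_r]$, apply $\widetilde A$ to $g(z_1,\dots,z_r)$ and then rename $(z_1,\dots,z_{n+r})$ as $(x_1,\dots,x_n,y_1,\dots,y_r)$. Call the result $\mathcal T_Ag$. We write $[y^\beta]$ for extraction of the coefficient of $y^\beta$.

\begin{lem}\label{lem:trace}
Only finitely many of the polynomials $[y^\beta]\,\mathcal T_Ay^\beta$ are nonzero, and
\[
f_A=\sum_{\beta\in\Z^r_{\geq0}}q^{-|\beta|}\,[y^\beta]\,\mathcal T_Ay^\beta .
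\]
\end{lem}

\begin{proof}
We add letters on the left, starting from the empty word. The letter $\Omega$ changes neither side. A letter $\partial_i$ applies $\partial_i$ to the variables $x_i,x_{i+1}$ on both sides.

For the word $\psi A$, suppose that $\Omega$ occurs $k$ times in $A$. Then $\widetilde{\psi A}$ is $z_1^k$ times the operator obtained from $\widetilde A$ by raising the index of every variable by one. Name the new $y$-variables $y_0,y_1,\dots,y_r$. Then
\[
\mathcal T_{\psi A}(y_0^b\,y^\beta)=x_1^{k+b}\,(\mathcal T_Ay^\beta)(x_2,\dots,x_n,y_0;\,y_1,\dots,y_r).
\]
Take the coefficient of $y^\beta$ and sum over $\beta$ with weight $q^{-|\beta|}$. By induction, finitely many $\beta$ contribute, and the sum is $x_1^{k+b}f_A(x_2,\dots,x_n,y_0)$. Now take the coefficient of $y_0^b$ and sum over $b$ with weight $q^{-b}$. For each $\beta$, finitely many $b$ contribute. The result is $x_1^kf_A(x_2,\dots,x_n,q^{-1}x_1)=f_{\psi A}$.
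\end{proof}

\begin{example}
Let $n=2$ and $A=\psi\,\partial_1\psi\,\Omega\,\Omega$. Then $\widetilde A=\partial_2(z_1z_2)^2$, and
\[
\mathcal T_A(y_1^ay_2^b)=x_1^{a+2}h_{b+1}(x_2,y_1),
\]
where $h_{b+1}$ is the complete symmetric polynomial. Only $\beta=(0,0)$ and $\beta=(1,0)$ contribute. They give $f_A=x_1^2x_2+q^{-1}x_1^3=q^{-1}x_1E_{(2,0)}(x;q,0)$.
\end{example}

\section{A Hodge Index Theorem for Weighted Traces}\label{sec:hodge}

\subsection{Schubert varieties in codimension two}

Let $\Fl$ be the variety of complete flags $F_1\subset\dots\subset F_N=\C^N$, and put $y_j=-c_1(F_j/F_{j-1})$. For $w\in S_N$, let $X_w$ be the Schubert variety of dimension $\ell(w)$, and let $X^w$ be the opposite Schubert variety of codimension $\ell(w)$. The class $\sigma_w$ of $X^w$ is the Schubert polynomial $\Sch_w(y)$.

For a Bruhat cover $u\lessdot w$, let $\beta_{uw}$ be the positive root with $w=us_{\beta_{uw}}$. The root $u\beta_{uw}$ is also positive, and we write $h_{uw}>0$ for its height. We need three standard facts; see \cite{Brion} for background.

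\begin{enumerate}
\item[(F1)] (Chevalley's formula.) Let $L_\lambda$ be the line bundle with first Chern class $\sum\lambda_jy_j$. Its divisor class on $X_w$ is $\sum_{u\lessdot w}\langle\lambda,\beta_{uw}\rangle X_u$. Its divisor class on $X^v$ is $\sum_{u\gtrdot v}\langle\lambda,\beta_{vu}\rangle X^u$.
\item[(F2)] A Bruhat interval $[v,w]$ of length two has exactly four elements $v\lessdot u,u'\lessdot w$.
\item[(F3)] The variety $X_w$ is smooth along its cells of codimension at most two. In the situation of (F2), the divisors $X_u$ and $X_{u'}$ of $X_w$ meet transversally along the cell of $v$. The same holds for opposite Schubert varieties.
\end{enumerate}
Fact (F3) follows from (F2) and \cite{LS}: the tangent space of $X_w$ at $v$ has a basis of root vectors indexed by the transpositions $s$ with $vs\leq w$.

\begin{lem}\label{lem:diamond}
In an interval $v\lessdot u,u'\lessdot w$, the middle elements can be named so that, for some $\epsilon\in\{-1,0,1\}$,
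\[
\beta_{uw}=\beta_{vu'},\qquad \beta_{u'w}=\beta_{vu}+\epsilon\beta_{vu'},\qquad h_{u'w}=h_{vu},\qquad h_{uw}=h_{vu'}+\epsilon h_{vu}.
\]
\end{lem}

\begin{proof}
Let $b=\beta_{vu}$ and $b'=\beta_{vu'}$. The permutation $v^{-1}w$ is either a product of two disjoint transpositions or a $3$-cycle. It has a factorization into two transpositions starting with $s_b$, and one starting with $s_{b'}$. In both cases it therefore equals $s_bs_{b'}$ or $s_{b'}s_b$. Choose the names so that $w=vs_bs_{b'}$, and put $\epsilon=-\langle b,b'\rangle$.

Then $w=us_{b'}$, so $\beta_{uw}=b'$ and $u\beta_{uw}=vb'+\epsilon vb$. Also $w=u's_{b+\epsilon b'}$, and $u'(b+\epsilon b')=vb$ is positive. Hence $\beta_{u'w}=b+\epsilon b'$ and $u'\beta_{u'w}=vb$. Taking heights finishes the proof.
\end{proof}

\subsection{The geometric theorem}

Let $Z\subset\Fl$ be a Schubert variety, and let $W_Z=\{w:X_w\subset Z\}$. Let $\rho:Y\to Z$ be a smooth projective morphism with connected fibers of dimension $d$. The varieties $Y_w=\rho^{-1}(X_w)$, for $w\in W_Z$, are irreducible.

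\begin{definition}
A morphism $\Phi:Y\to Z$ is \textbf{triangular} if, for every $j$, the set
\[
\{(F'_1,\dots,F'_j):F'\in\Phi(\rho^{-1}(F))\}
\]
depends only on $(F_1,\dots,F_{j-1})$.
\end{definition}

\begin{theorem}\label{thm:hodge}
Let $\Phi:Y\to Z$ be triangular, let $\xi_1,\dots,\xi_m$ be nef divisor classes on $Y$, and let $p>0$ be real. Then
\[
P(\tau)=\sum_{w\in W_Z}p^{\ell(w)}\int_{Y_w}\Phi^*\sigma_w\cdot(\tau_1\xi_1+\dots+\tau_m\xi_m)^d
\]
is Lorentzian, and each summand has non-negative coefficients.
\end{theorem}

For $p=1$, this sum comes from the degeneration of the diagonal to the union of the varieties $X_w\times X^w$ \cite{Brion}. The divisors $D_w$ in the proof are modeled on the vertical divisors of that degeneration. The proof itself uses no degeneration.

\begin{proof}
By Kleiman's transversality theorem \cite{Kleiman}, $\Phi^*\sigma_w\cap[Y_w]$ is effective. This gives non-negativity. By continuity and rescaling, we may assume that the $\xi_i$ are very ample. The summand $w=e$ then makes every coefficient of $P$ positive, so the support is M-convex. It remains to treat $d\geq2$. For $H_1,\dots,H_{d-2}$ chosen among the $\xi_i$, we must show that the quadratic form
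\[
Q(\xi)=\sum_{w\in W_Z}p^{\ell(w)}\int_{Y_w}\Phi^*\sigma_w\cdot H_1\cdots H_{d-2}\cdot\xi^2
\]
on $N^1(Y)_\R$ has at most one positive eigenvalue. Fix an ample class $H$ on $Y$.

\smallskip
\emph{Step 1: surfaces, curves, and points.}
Represent each $H_i$ by a general member of its linear system, and take a general $\gamma\in\GL_N(\C)$. For $v\in W_Z$ and $w\in S_N$, put
\[
Y(v,w)=Y_v\cap\Phi^{-1}(\gamma X^w)\cap H_1\cap\dots\cap H_{d-2}.
\]
This is empty if $w\notin W_Z$, since $\gamma X^w$ then misses $Z$. By the theorems of Kleiman and Bertini, the intersection is transversal on all strata cut out by Schubert cells and opposite cells. Its expected dimension is $2+\ell(v)-\ell(w)$. Using (F3), we obtain the following objects, any of which may be empty.
\begin{itemize}
\item For each $w\in W_Z$, a smooth projective surface $S_w=Y(w,w)$. It is mapped by $\rho$ into the smooth locus of $X_w$, and by $\Phi$ into the smooth locus of $\gamma X^w$.
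\item For each cover $u\lessdot w$, a smooth curve $C_{uw}=Y(u,w)$. It is the divisor $\rho^*X_u$ on $S_w$, and it is the divisor $\Phi^*(\gamma X^w)$ on $S_u$.
\item For each interval $[v,w]$ of length two, a reduced set $Y(v,w)$ of $n_{vw}$ points.
\end{itemize}
We have $Q(\xi)=\sum_wp^{\ell(w)}(\xi|_{S_w})^2$.

Let $\Gamma=\{w:S_w\neq\varnothing\}$. Join $u\lessdot w$ by an edge if $C_{uw}\neq\varnothing$; both ends then lie in $\Gamma$. We claim that this graph on $\Gamma$ is connected. Let $w\in\Gamma$ with $w\neq e$, let $j$ be the last descent of $w$, and put $u=ws_j$. The varieties $X_u$ and $X_w$ have the same image under $F\mapsto(F_1,\dots,F_{j-1})$. By triangularity, $\Phi(Y_u)$ and $\Phi(Y_w)$ have the same image under $F\mapsto(F_1,\dots,F_j)$. Membership in $\gamma X^w$ depends only on $(F_1,\dots,F_j)$. Hence $Y_u\cap\Phi^{-1}(\gamma X^w)$ is nonempty. It has dimension $d-1$ and the $H_i$ are ample, so $C_{uw}\neq\varnothing$. By induction on length, $w$ is connected to $e$.

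\smallskip
\emph{Step 2: the local Hodge index theorem.}
For $w\in\Gamma$, let $U_w\subset N^1(S_w)_\R$ be spanned by the restrictions of classes on $Y$ and by the curves $C_{uw}$ and $C_{wu}$. We claim that the intersection form on $U_w$ is nondegenerate and has exactly one positive eigenvalue.

The surface $S_w$ may be disconnected, so we let the general choices vary. Consider the tuples $(\eta,\gamma,H_1,\dots,H_{d-2})$ in which $\eta$ is a smooth point of $Y_w$, the point $\gamma^{-1}\Phi(\eta)$ is a smooth point of $X^w$, and $\eta\in H_i$ for all $i$. They form an irreducible variety. Indeed, the map to $(\eta,\gamma^{-1}\Phi(\eta))$ is a fibration over an irreducible base, and its fiber is a Borel subgroup times a product of projective spaces. The general fiber of the map to $(\gamma,H_1,\dots,H_{d-2})$ is $S_w$, so monodromy permutes the components of $S_w$ transitively. The generators of $U_w$ extend to line bundles on the total space. Hence each $D\in U_w$ has the same $H$-degree on all components of $S_w$. If $D\cdot H=0$ on $S_w$, the Hodge index theorem on each component now gives $D^2<0$ or $D=0$. This proves the claim.

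Give $U=\bigoplus_{w\in\Gamma}U_w$ the form $B$ which is $p^{\ell(w)}$ times the intersection form on $U_w$. Then $B$ is nondegenerate and has exactly $|\Gamma|$ positive eigenvalues. The form $Q$ is the pullback of $B$ under the restriction map $N^1(Y)_\R\to U$.

\smallskip
\emph{Step 3: intersection numbers of the curves.}
Name the elements of each interval $[v,w]$ of length two as in Lemma \ref{lem:diamond}. We claim that every intersection number among our curves is a sum, over such intervals, of the following contributions:
\begin{equation}\label{eq:table}
\begin{aligned}
&\text{on }S_w:&& C_{uw}^2:\ -\epsilon n_{vw},&& C_{uw}\cdot C_{u'w}:\ n_{vw},&& C_{u'w}^2:\ 0,\\
&\text{on }S_v:&& C_{vu}^2:\ 0,&& C_{vu}\cdot C_{vu'}:\ n_{vw},&& C_{vu'}^2:\ \epsilon n_{vw},\\
&\text{on }S_u:&& C_{vu}\cdot C_{uw}:\ n_{vw},\\
&\text{on }S_{u'}:&& C_{vu'}\cdot C_{u'w}:\ n_{vw}.
\end{aligned}
\end{equation}
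For distinct curves this follows from (F3) and transversality.

For self-intersections, let $a$ be either middle element of an interval and let $\bar a$ be the other. Compute the degree of $\rho^*L_\lambda$ on $C_{aw}$ in two ways, by applying (F1) on $X_w$ and on $X_a$. Likewise compute the degree of $\Phi^*L_\lambda$ on $C_{va}$, by applying (F1) on $X^v$ and on $X^a$. This gives
\begin{align*}
\langle\lambda,\beta_{aw}\rangle\,C_{aw}^2&=\sum_{v\lessdot a}\langle\lambda,\beta_{va}-\beta_{\bar aw}\rangle\,n_{vw}\qquad\text{on }S_w,\\
\langle\lambda,\beta_{va}\rangle\,C_{va}^2&=\sum_{w\gtrdot a}\langle\lambda,\beta_{aw}-\beta_{v\bar a}\rangle\,n_{vw}\qquad\text{on }S_v.
\end{align*}
By Lemma \ref{lem:diamond}, the difference $\beta_{va}-\beta_{\bar aw}$ is $-\epsilon\beta_{aw}$ for $a=u$, and is $0$ for $a=u'$. The difference $\beta_{aw}-\beta_{v\bar a}$ is $0$ for $a=u$, and is $\epsilon\beta_{va}$ for $a=u'$. A general choice of $\lambda$ now gives \eqref{eq:table}.

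\smallskip
\emph{Step 4: a large non-negative subspace.}
Let $\varphi:\Gamma\to\R$, and extend $\varphi$ by zero to $S_N$. Put
\[
a_{uw}=\frac{\varphi(w)-\varphi(u)}{h_{uw}},\qquad
D_w=\sum_{u\lessdot w}a_{uw}C_{uw}-p\sum_{u\gtrdot w}a_{wu}C_{wu},\qquad D(\varphi)=(D_w)_{w\in\Gamma}\in U .
\]
We prove three properties of the linear map $D$.

First, $D(\varphi)$ is $B$-orthogonal to every class $\xi$ from $Y$. Indeed, $\xi\cdot C_{uw}$ occurs in the pairing with coefficient $(p^{\ell(w)}-p\cdot p^{\ell(u)})a_{uw}=0$.

Second, $B(D(\varphi),D(\varphi))\geq0$. By \eqref{eq:table}, an interval $[v,w]$ contributes $p^{\ell(w)}n_{vw}K$ to this number, where
\begin{align*}
K&=\big(-\epsilon a_{uw}^2+2a_{uw}a_{u'w}\big)+\big(\epsilon a_{vu'}^2+2a_{vu}a_{vu'}\big)-2a_{vu}a_{uw}-2a_{vu'}a_{u'w}\\
&=(a_{vu'}-a_{uw})\big(\epsilon(a_{vu'}-a_{uw})+2(a_{vu}+\epsilon a_{uw}-a_{u'w})\big).
\end{align*}
The point is that all four surfaces contribute the same power of $p$. Evaluate $\varphi(w)-\varphi(v)$ along the two chains of the interval and use Lemma \ref{lem:diamond}. We get
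\[
h_{vu}\,(a_{vu}+\epsilon a_{uw}-a_{u'w})=h_{vu'}\,(a_{vu'}-a_{uw}).
\]
Therefore
\[
K=(a_{vu'}-a_{uw})^2\,\frac{\epsilon h_{vu}+2h_{vu'}}{h_{vu}}=(a_{vu'}-a_{uw})^2\,\frac{h_{uw}+h_{vu'}}{h_{vu}}\geq0 .
\]

Third, if $D(\varphi)=0$, then $\varphi$ is constant on $\Gamma$. This follows from the connectedness of $\Gamma$ and the identity
\[
\sum_{w\in\Gamma}p^{\ell(w)}\varphi(w)\,(D_w\cdot H)=\sum_{u\lessdot w}p^{\ell(w)}\,\frac{(\varphi(w)-\varphi(u))^2}{h_{uw}}\,(C_{uw}\cdot H).
\]

\smallskip
\emph{Step 5: conclusion.}
By Step 4, the image $U'$ of $D$ has dimension at least $|\Gamma|-1$, is $B$-non-negative, and is orthogonal to the classes from $Y$. Suppose that $Q$ is positive definite on a plane. That plane embeds in $U$. Its image is orthogonal to $U'$, so it meets $U'$ only in zero. The sum of the two is a $B$-non-negative subspace of dimension at least $|\Gamma|+1$. This is impossible, since by Step 2 the space $U$ has a negative definite subspace of codimension $|\Gamma|$.
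\end{proof}

\section{The Lorentzian Property}\label{sec:proofs}

\subsection{Positive words}

\begin{prop}\label{prop:dual}
For every positive word $A$ and every $q>0$, the Laurent polynomial $f_A(x_1^{-1},\dots,x_n^{-1})$ is denormalized Lorentzian.
\end{prop}

\begin{proof}
Assume that $f_A=\sum c_\alpha x^\alpha$ is nonzero, and put $p=q^{-1}$. Since $\psi1=1$, we may assume that $A$ has $r\geq1$ letters $\psi$. By Lemma \ref{lem:trace}, the operator $\widetilde A$ is homogeneous of degree $\deg f_A$. For $|\alpha|=\deg f_A$, define a degree-preserving operator on $\R[y_1,\dots,y_r]$ by
\[
\mathcal T_\alpha g=[x^\alpha]\,\mathcal T_Ag .
\]
The Schubert polynomials $\Sch_w$, for $w\in S_\infty$ with no descent after position $r$, form a basis of $\R[y_1,\dots,y_r]$. For such $w$, let $t_w(\alpha)$ be the coefficient of $\Sch_w$ in $\mathcal T_\alpha\Sch_w$. The trace of $\mathcal T_\alpha$ in each degree does not depend on the basis. So Lemma \ref{lem:trace} gives
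\begin{equation}\label{eq:schubtrace}
c_\alpha=\sum_{k\geq0}p^k\sum_{\ell(w)=k}t_w(\alpha),
\end{equation}
and there is an $M\geq\deg f_A$ such that the inner sum vanishes for all $k>M$ and all $\alpha$. Any larger $M$ also works.

\smallskip
\emph{The tower.}
Put $M_0=n(M+1)$ and $N=rM_0$. Consider the Schubert variety
\[
Z=\{F\in\Fl: F_j\subset\C^{jM_0}\text{ for }1\leq j\leq r\}.
\]
On $(\PP^M)^n\times Z$, let $L_i$ be the tautological line bundle of the $i$th factor $\PP^M$, and put $x_i=-c_1(L_i)$. Define a flag of subbundles of the trivial bundle $\C^{M_0}\oplus\C^N$ by
\[
V_i=L_1\oplus\dots\oplus L_i\quad(0\leq i\leq n),\qquad V_{n+j}=V_n\oplus F_j\quad(1\leq j\leq r).
\]
The classes $z_i=-c_1(V_i/V_{i-1})$ are $x_1,\dots,x_n,y_1,\dots,y_r$. We build a tower of projective bundles by reading $\widetilde A$ from left to right.
\begin{itemize}
\item For a factor $\partial_i$, pass to the bundle of lines in $V_{i+1}/V_{i-1}$, and replace $V_i$ by the preimage of the tautological line. A polynomial $g$ in the new classes $z$ pushes forward to $\partial_ig$ in the old ones.
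\item For a factor $\omega_j$, pass to the bundle of lines in the annihilator $V_j^\perp\subset(\C^{M_0}\oplus\C^N)^*$. Its hyperplane class $\zeta$ is nef, and $\zeta^{M_0+N-1}$ pushes forward to $c_j(V_j^*)=z_1\cdots z_j$.
\end{itemize}

Fix $j\leq r$. A letter $\partial_i$ of $A$ with $j'$ letters $\psi$ to its left changes only $V_{i+j'}$, and $j'+1\leq i+j'\leq n+j'-1$. If $j'\geq j$, it leaves $V_1,\dots,V_j$ unchanged. If $j'<j$, it involves only members of the flag contained in $V_n\oplus F_{j-1}$, where $V_n$ is the original bundle and $F_0=0$. So the possible final values of $(V_1,\dots,V_j)$ depend only on $(F_1,\dots,F_{j-1})$, and
\[
V_j\subset\C^{M_0}\oplus\C^{(j-1)M_0}=\C^{jM_0}.
\]
Here the last identification shifts the coordinates of the second summand by $M_0$.

At the top of the tower, pass to the bundle $Y$ of complete flags in $\C^N$ extending $V_1\subset\dots\subset V_r$. These complete flags define a morphism $\Phi:Y\to Z$. The projection $\rho:Y\to Z$ is smooth and projective with connected fibers, and $\Phi$ is triangular by the previous paragraph.

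\smallskip
\emph{The intersection numbers.}
Let $e$ be the relative dimension of the last step, let $H$ be ample on $\Fl$, and let $c>0$ be the degree of $H^e$ on a fiber of $F\mapsto(F_1,\dots,F_r)$. For $|\alpha|=\deg f_A$ with all $\alpha_i\leq M$, set
\[
\kappa_\alpha=\prod_{i=1}^nx_i^{M-\alpha_i}\cdot\prod_\zeta\zeta^{M_0+N-1}\cdot(\Phi^*H)^e .
\]
This is a monomial in nef classes, and its degree is the relative dimension of $\rho$.

Let $w\in W_Z$. Along the last step, $\Phi^*(\sigma_wH^e)$ pushes forward to $g(z_1,\dots,z_r)$ for some polynomial $g$ of degree $\ell(w)$. If $w$ has no descent after position $r$, we may take $g=c\,\Sch_w$. Pushing forward through the rest of the tower and through $(\PP^M)^n$ gives
\[
\rho_*(\Phi^*\sigma_w\cdot\kappa_\alpha)=(\mathcal T_\alpha g)(y_1,\dots,y_r).
\]
Integration over $X_w$ extracts the coefficient of $\Sch_w$. Hence
\begin{equation}\label{eq:integral}
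\int_{Y_w}\Phi^*\sigma_w\cdot\kappa_\alpha=\begin{cases}c\,t_w(\alpha)&\text{if $w$ has no descent after position $r$,}\\0&\text{otherwise.}\end{cases}
\end{equation}

The numbers $t_w(\alpha)$ do not depend on $M$. If $w$ has no descent after position $r$ and $\ell(w)\leq M$, then $w(j)\leq j+M\leq jM_0$ for $j\leq r$, so $w\in W_Z$. Applying \eqref{eq:integral} with $M$ arbitrarily large, we see that every $t_w(\alpha)$ is non-negative. The vanishing of the inner sums in \eqref{eq:schubtrace} then forces $t_w(\alpha)=0$ for $\ell(w)>M$. Thus all nonzero terms of \eqref{eq:schubtrace} have $w\in W_Z$, and
\[
\sum_{w\in W_Z}p^{\ell(w)}\int_{Y_w}\Phi^*\sigma_w\cdot\kappa_\alpha=c\,c_\alpha .
\]

Apply Theorem \ref{thm:hodge} to the nef classes $x_i$, the classes $\zeta$, and $\Phi^*H$. Differentiate $M_0+N-1$ times in the variable of each $\zeta$, and $e$ times in the variable of $\Phi^*H$. Then set these variables equal to zero. The result is Lorentzian, and it is a positive multiple of
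\[
\sum_\alpha c_\alpha\prod_{i=1}^n\frac{\tau_i^{M-\alpha_i}}{(M-\alpha_i)!}=\mathrm N\big((\tau_1\cdots\tau_n)^Mf_A(\tau_1^{-1},\dots,\tau_n^{-1})\big).\qedhere
\]
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:demazure}]
Combine Propositions \ref{prop:positive} and \ref{prop:dual}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $t=1$ or $n=1$, then $E_\mu$ is a monomial. If $t=0$ and $q>0$, we apply Theorem \ref{thm:demazure} and Lemma \ref{lem:levelone}. The case $q=t=0$ follows by taking a limit. If $t=0$ and $q<0$, then $E_{(2,0)}=x_1^2+qx_1x_2$ has a negative coefficient.

It remains to treat $t\notin\{0,1\}$. Put
\[
a=\frac{1-t}{1-qt^2},\qquad c=\frac{1-t}{1-q^2t^3}.
\]
The operator $T_i$ commutes with multiplication by $s_i$-invariant polynomials, and
\[
T_i1=t,\qquad T_ix_i=x_{i+1},\qquad T_ix_i^2=x_{i+1}^2+(1-t)x_ix_{i+1}.
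\]
Start from $E_{(1,1,0,0)}=x_1x_2$ and apply Proposition \ref{prop:KS} for $s_2$, $s_3$, and $s_1$, then two rotations, and then $s_2$. This gives
\begin{align*}
E_{(1,0,0,1)}&=x_1(x_4+ax_3+ax_2),\\
E_{(0,1,0,1)}&=(x_2+ax_1)(x_4+ax_3)+a(t+a)x_1x_2,\\
E_{(1,2,0,1)}&=x_1x_2\big((x_4+ax_3)(x_2+ax_1)+qa(t+a)x_3x_4\big),\\
E_{(1,0,2,1)}&=(T_2+c)E_{(1,2,0,1)}\\
&=x_1x_4\big(x_3^2+(1-t)x_2x_3+cx_2^2\big)+ax_1(x_2x_3+x_1x_4)(x_3+cx_2)\\
&\qquad+a(t+c)\,x_1x_2x_3\big(ax_1+q(t+a)x_4\big).
\end{align*}
The monomials $x_1^3x_2$, $x_1^2x_2^2$, and $x_1x_2^3$ do not occur. So, in $2\times2$ blocks,
\[
H_{(1,1,0,0)}(E_{(1,0,2,1)})=\begin{pmatrix}0&G\\G^{\mathsf T}&*\end{pmatrix},\qquad
G=\begin{pmatrix}a^2(t+c)&ac\\ac&c\end{pmatrix},\qquad \det G=a^2ct\neq0 .
\]
This form on $\R^4$ is nondegenerate and has an isotropic plane, so it has two positive eigenvalues. Hence $E_{(1,0,2,1)}$ is not denormalized Lorentzian. The Hessian of $\partial^2E_{(1,0,2,1)}/\partial x_1\partial x_2$ has the same block form with $2G$ in place of $G$. So $E_{(1,0,2,1)}$ is not Lorentzian either.
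\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:logconcave}]
M-convexity is part of the Lorentzian property, and it implies saturation. The inequality says that a principal $2\times2$ minor of $H_{\alpha-e_i-e_j}$ is non-positive. This holds for every non-negative symmetric matrix with at most one positive eigenvalue.
\end{proof}

\subsection{Questions of Bechtloff Weising and Black}

The following answers the question on log-concavity posed in \cite[Section 5.2]{BWB}.

\begin{prop}\label{prop:half}
At $q=t=1/2$, the coefficients of $\mathrm N(E_{(37,38,40)})$ are not log-concave in the direction $e_1-e_2$.
\end{prop}

\begin{proof}
As computed in \cite[Section 5.2]{BWB}, the coefficients of $x_1^3x_2$, $x_1^2x_2^2$, and $x_1x_2^3$ in $E_{(0,1,3)}$ are $8/651$ times $37$, $33$, and $31$. We have $E_{(37,38,40)}=(x_1x_2x_3)^{37}E_{(0,1,3)}$. So three consecutive coefficients of its normalization are proportional to
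\[
\frac{37}{40!\,38!},\qquad\frac{33}{39!\,39!},\qquad\frac{31}{38!\,40!}.
\]
These are not log-concave, since $33^2\cdot40^2=1742400<1744587=37\cdot31\cdot39^2$.
\end{proof}

The other possibility raised in \cite{BWB} is that $E_\mu$ is Lorentzian without normalization. By Theorem \ref{thm:main} and its proof, this can hold for all $\mu$ only if $t=1$, or $t=0$ and $q\geq0$. In the second case, $E_{(0,2)}(x;q,0)=x_1^2+(1+q)x_1x_2+x_2^2$ is Lorentzian only when $q\geq1$. Whether every $E_\mu(x;q,0)$ with $q\geq1$ is Lorentzian remains open.

\end{document}
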